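\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{\mathsf{conv}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\restatename}{}
\newtheorem*{innerrestate}{\restatename}
\newenvironment{restate}[1]
 {\renewcommand{\restatename}{Theorem~\ref{#1} (restatement)}\begin{innerrestate}}
 {\end{innerrestate}}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
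\numberwithin{equation}{section}

\begin{document}

\title{Deep polytopes: dimension three and the assignment problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The depth complexity of a polytope is the number of rounds of binary convex hulls needed to build it from points, when Minkowski sums are free. We develop two methods for bounding it from below and obtain the following results.

(1) The maximum depth of a polytope in $\R^3$ with at most $m$ vertices is $\Theta(\log m)$. This settles a problem of Valerdi. The best previous lower bound was $3$.

(2) The lower bound survives approximation and Minkowski subtraction. There is a convex body $K\subset\R^3$ such that every depth-$d$ polytope that is $\eps$-close to a set of the form $K+B$ has diameter at least $\eps^{-\Omega(1)}2^{-O(d)}$.

(3) The graph of a depth-$d$ polytope with $m$ vertices becomes $2^d$-colorable after at most $2dm^{5/3}$ edges are deleted.

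(4) The Birkhoff polytope of $n\times n$ doubly stochastic matrices has depth $\Theta(n)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Depth complexity}

Starting from points, every polytope can be assembled by taking convex hulls of two sets at a time. Minkowski sums sometimes speed this up a lot: the $2^n$ vertices of a cube are produced after a single round of hulls. Depth complexity measures how much they help.

\begin{defn}
Let $\cP_{n,0}$ be the family of one-point subsets of $\R^n$. For $d\ge1$, let $\cP_{n,d}$ consist of all finite Minkowski sums of sets of the form $\conv(L\cup L')$ with $L,L'\in\cP_{n,d-1}$. The \emph{depth} of a polytope $P\subset\R^n$ is the least $d$ with $P\in\cP_{n,d}$.
\end{defn}

The number of summands is not limited. Passing to support functions $h_P$ turns sums into sums and hulls into maxima. So $\cP_{n,d}$ describes input convex neural networks~\cite{AXK} with max-of-two gates, $d$ hidden layers and arbitrary width (see~\cite{HBDS,Val}). A binary tree of hulls shows that a polytope with $m$ vertices has depth at most $\lceil\log_2m\rceil$.

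We know of two general lower bounds. The first, from the work of Valerdi~\cite{Val} and credited there to Santos, says that a $k$-clique in the graph of $P$ forces depth at least $\lceil\log_2k\rceil$. Cyclic polytopes therefore have unbounded depth in each dimension $n\ge4$. The second is due to Bakaev and Yehudayoff~\cite{BY}, following their work with Brunck~\cite{BBY}. They define a simplex-based measure of symmetry $\rho_\Delta$ and prove that it is at most $2^d-1$ in depth $d$. This bound also rules out approximations.

Neither method goes far in $\R^3$, where cliques have at most four vertices and $\rho_\Delta\le3$. Valerdi observed that polygons have depth at most two and found a triangular bipyramid of depth three. He left open whether depth is bounded in dimension three. Bakaev, Brunck, Hertrich, Reichman and Yehudayoff~\cite{BBHRY} proved that it is unbounded in a weaker model, where one of the two sets in each hull must be a point.

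\subsection{A triangle-based measure}

The measure $\rho_\Delta$ is a ratio of two Minkowski-additive functionals, and it grows by a bounded factor under a convex hull. Our approach to dimension three borrows this scheme from~\cite{BY}. The new point is that such ratios can be arbitrarily large in a fixed dimension.

For a compact convex set $L\subset\R^3$, define a convex function on the plane by
\[
f_L(x):=h_L(x,1)\qquad\forall x\in\R^2 .
\]
The failure of $f_L$ to be affine on a triangle is recorded by a second difference. We add up these differences over the $j$-th generation of a Cantor-like family of triangles, in which each triangle has $N$ children and no line meets three of them. This gives a functional $\Phi_j(L)$.

On a given triangle, the maximum of two convex functions is close to a function with one straight crease, unless one of the two is itself far from affine there. A straight crease passes through at most two children. As a result, for fixed depth, $\Phi_j$ grows at most like $9^j$, whatever $N$ is. On the other hand, a general convex function can bend in all $N$ children at once, and this gives growth like $(c\sqrt N)^j$. Amplifying a gap by self-similar iteration is a familiar idea in the theory of metric embeddings (see e.g.~\cite{NR}).

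\subsection{Results}

\subsubsection*{Dimension three (Section~\ref{sec:three})}

In $\R^3$, Minkowski sums save at most a constant factor in the worst case.

\begin{theorem}\label{thm:three}
There is $c>0$ such that for every $m\ge2$, some polytope in $\R^3$ with at most $m$ vertices has depth at least $c\log_2m$.
\end{theorem}

Thus depth is bounded in $\R^n$ if and only if $n\le2$.

\subsubsection*{Approximation and Minkowski subtraction (Section~\ref{sec:three})}

Networks with weights of both signs correspond to identities $P+B=Q$ in which $B$ and $Q$ have small depth~\cite{HBDS}. Depth two always suffices for such an identity. In $\R^3$ this follows from~\cite{ABMM}, and in all dimensions it is a recent theorem of Brunck, Hertrich, Rue{\ss}, Stade and Yehudayoff~\cite{BHRSY}. The next theorem, from which Theorem~\ref{thm:three} is derived, shows that subtraction helps only when the subtracted set is very large. The Hausdorff distance is denoted by $d_H$.

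\begin{theorem}\label{thm:robust}
There are a convex body $K$ in the unit ball of $\R^3$ and constants $c,\alpha>0$ and $A>1$ with the following property. If $Q\in\cP_{3,d}$, $B\subset\R^3$ is compact and convex, and $d_H(Q,K+B)\le\eps$ for some $0<\eps\le c$, then
\[
\diam(Q)\ge c\,\eps^{-\alpha}A^{-d}.
\]
\end{theorem}

In particular, the depth needed to $\eps$-approximate $K$ is $\Theta(\log(1/\eps))$. It also follows that the depth hierarchy in $\R^3$ is strict at every level, even if limits are allowed (Corollary~\ref{cor:three}).

\subsubsection*{Depth and colorings (Section~\ref{sec:color})}

The second method is for polytopes with dense graphs. It replaces the clique number by a robust form of the chromatic number.

\begin{theorem}\label{thm:color}
Let $V$ be a set of $m$ vertices of a polytope $P$ of depth $d$. Then $V$ can be colored with $2^d$ colors so that at most $2dm^{5/3}$ edges of $P$ join two elements of $V$ of the same color.
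\end{theorem}

\subsubsection*{The Birkhoff polytope (Section~\ref{sec:birkhoff})}

Let $\cB_n$ be the convex hull of the $n\times n$ permutation matrices. Its support function is the value of the assignment problem.

\begin{theorem}\label{thm:birkhoff}
For all sufficiently large $n$, the depth of $\cB_n$ is between $n/100$ and $3n$.
\end{theorem}

So this polynomial-time problem requires linear depth in input convex networks of any width, while two hidden layers suffice when signs are unrestricted~\cite{BHRSY}. The closest results we know are the monotone circuit lower bounds of Jerrum and Snir~\cite{JS} for the permanent and of Raz and Wigderson~\cite{RW} for matching. They do not apply to a model in which sums of any number of terms, with arbitrary positive coefficients, are free. We are also not aware of an exponentially large clique in the graph of $\cB_n$. The proof combines Theorem~\ref{thm:color} with an argument of Kane, Lovett and Rao~\cite{KLR}.

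\section{Basic properties}\label{sec:basic}

\subsection{Second differences on triangles}

Fix an equilateral triangle $T\subset\R^2$ whose vertices $t_0,t_1,t_2$ lie on the unit circle, so that $t_0+t_1+t_2=0$. For a triangle $S=x+\rho T$ with $\rho>0$ and a function $f$, set
\[
D_S(f):=\sum_{k=0}^2f(x+\rho t_k)-3f(x).
\]
This is linear in $f$, and it vanishes when $f$ is affine on $S$.

\begin{lemma}\label{lem:flat}
Let $f:\R^2\to\R$ be convex and let $S=x+\rho T$. If $\ell\le f$ is affine and $\ell(x)=f(x)$, then
\[
0\le f-\ell\le D_S(f)\qquad\text{on }S.
\]
In particular, $D_S(f)\ge0$, with equality only if $f$ is affine on $S$.
\end{lemma}

\begin{proof}
The values of $f-\ell$ at the three vertices are nonnegative and add up to $D_S(f)$. The maximum of a convex function on $S$ is attained at a vertex.
\end{proof}

We now fix the Cantor-like family. Let
\[
M:=576,\qquad N:=M^2,\qquad\sigma:=\frac1{8M}.
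\]
The $M\times M$ grid spanning $[-\frac1{15},\frac1{15}]^2$ has spacing larger than $\sigma$, and its points have norm smaller than $\frac1{10}$. A small generic perturbation gives points $a_1,\dots,a_N$, no three on a line, with
\[
|a_i|\le\tfrac1{10}\quad\text{and}\quad|a_i-a_k|\ge\sigma\qquad\forall i\ne k.
\]
Choose $0<r\le\sigma/4$ so small that no line meets three of the triangles
\[
T_i:=a_i+rT.
\]
They lie in the disc of radius $\frac18$, and hence in $\frac14T$. For a word $\omega\in[N]^j$, put
\[
x_\omega:=\sum_{l=1}^jr^{l-1}a_{\omega_l}\quad\text{and}\quad T_\omega:=x_\omega+r^jT.
\]
The empty word gives $T$. All these triangles lie in $T$, and
\[
T_{\omega i}=x_\omega+r^jT_i\quad\text{and}\quad T_{i\omega}=a_i+rT_\omega.
\]

\begin{defn}
For a compact convex set $L\subset\R^3$ and $j\ge0$, let
\[
\Phi_j(L):=r^{-j}\sum_{\omega\in[N]^j}D_{T_\omega}(f_L)\quad\text{and}\quad W(L):=D_{2T}(f_L).
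\]
\end{defn}

Both functionals are nonnegative, vanish on points, and are additive under Minkowski sums. The role of $W$ is to measure size.

\begin{lemma}\label{lem:W}
Let $L\subseteq Q\subset\R^3$ be compact and convex.
\begin{enumerate}
\item $\Phi_0(L)\le W(L)\le6\diam(L)$.
\item If $f_L(z)=f_Q(z)$ for some $z\in T$, then $W(L)\le4W(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Convexity gives $f_L(t_k)\le\frac12(f_L(0)+f_L(2t_k))$, so $\Phi_0(L)\le\frac12W(L)$. A translation of $L$ does not change $W(L)$, and if $0\in L$ then $f_L$ is $\diam(L)$-Lipschitz. This proves~(1).

For (2), let $\ell\le f_Q$ be affine with $\ell(0)=f_Q(0)$. Put $f:=f_Q-\ell$ and $g:=f_L-\ell$. By Lemma~\ref{lem:flat}, $g\le f\le W(Q)$ on $2T$. Since
\[
0\le f(z)=g(z)\le\tfrac12\bigl(g(0)+g(2z)\bigr),
\]
we get $g(0)\ge-W(Q)$. Hence
\[
W(L)\le\sum_kf(2t_k)-3g(0)\le4W(Q).\qedhere
\]
\end{proof}

\subsection{Convex hull of a union}

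We begin with a single straight crease.

\begin{lemma}\label{lem:crease}
If $f$ is the maximum of two affine functions on $\R^2$, then
\[
\sum_{i=1}^ND_{T_i}(f)\le8r\,D_T(f).
\]
\end{lemma}

\begin{proof}
After subtracting an affine function, we may assume that $f=|u|$ with $u(x)=b+\ip wx$. We may also assume that $w\ne0$. Put $y_k:=\ip w{t_k}$ and $\kappa:=\sum_k|y_k|$. Since the $y_k$ add up to zero, $|y_k|\le\kappa/2$ for each $k$.

By the triangle inequality,
\[
D_{T_i}(f)=\sum_k|u(a_i)+ry_k|-3|u(a_i)|\le r\kappa.
\]
Moreover, $D_{T_i}(f)=0$ unless the line $\{u=0\}$ meets $T_i$. So the sum in the lemma is at most $2r\kappa$.

If the line meets no $T_i$, there is nothing to prove. Otherwise $u(z)=0$ for some $z\in\frac14T$, so $|b|=|\ip wz|\le\kappa/8$. Therefore
\[
D_T(f)=\sum_k|b+y_k|-3|b|\ge\kappa-6|b|\ge\kappa/4.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:hull}
Let $Q=\conv(L_1\cup L_2)$, where $L_1,L_2\subset\R^3$ are compact and convex. Then for every $j\ge0$,
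\[
\Phi_{j+1}(Q)\le8\,\Phi_j(Q)+\frac{3N}r\bigl(\Phi_j(L_1)+\Phi_j(L_2)\bigr).
\]
\end{prop}

\begin{proof}
Let $g_1,g_2$ be any two convex functions on $\R^2$, and let $f=\max\{g_1,g_2\}$. Choose affine functions $\ell_p\le g_p$ with $\ell_p(0)=g_p(0)$ for $p=1,2$. Set
\[
\bar f:=\max\{\ell_1,\ell_2\}\quad\text{and}\quad E:=D_T(g_1)+D_T(g_2).
\]
By Lemma~\ref{lem:flat}, $0\le f-\bar f\le E$ on $T$. Also $f(0)=\bar f(0)$. It follows that
\[
D_T(\bar f)\le D_T(f)\quad\text{and}\quad D_{T_i}(f)\le D_{T_i}(\bar f)+3E\qquad\forall i.
\]
Lemma~\ref{lem:crease}, applied to $\bar f$, now gives
\[
\sum_{i=1}^ND_{T_i}(f)\le8r\,D_T(f)+3N\bigl(D_T(g_1)+D_T(g_2)\bigr).
\]
Use this with $g_p(x)=f_{L_p}(x_\omega+r^jx)$, sum over $\omega\in[N]^j$, and divide by $r^{j+1}$.
\end{proof}

The depth affects only the constant in front of the exponential $9^j$.

\begin{prop}\label{prop:depth}
Let $A:=24N/r$. For all $j,d\ge0$ and all $Q\in\cP_{3,d}$,
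\[
\Phi_j(Q)\le9^jA^d\,W(Q).
\]
\end{prop}

\begin{proof}
We use induction on $j+d$. The case $j=0$ is in Lemma~\ref{lem:W}, and for $d=0$ both sides vanish. Let $j,d\ge1$. Both sides are additive in $Q$, so we may assume that $Q=\conv(L_1\cup L_2)$ with $L_1,L_2\in\cP_{3,d-1}$.

Call $L_p$ \emph{active} if $f_{L_p}=f_Q$ at some point of $T$. At least one of the two sets is active, and an active set satisfies $W(L_p)\le4W(Q)$ by Lemma~\ref{lem:W}.

If only $L_p$ is active, then $f_Q=f_{L_p}$ on all of $T$, so
\[
\Phi_j(Q)=\Phi_j(L_p)\le9^jA^{d-1}\cdot4W(Q)\le9^jA^d\,W(Q).
\]
If both are active, then Proposition~\ref{prop:hull} and the induction hypothesis give
\[
\Phi_j(Q)\le8\cdot9^{j-1}A^d\,W(Q)+\frac{3N}r\cdot2\cdot9^{j-1}A^{d-1}\cdot4W(Q)=9^jA^d\,W(Q).\qedhere
\]
\end{proof}

\section{A self-affine convex body}\label{sec:body}

Let $s:=\sigma/4$, so that $Ns=M/32=18$. For $i\in[N]$, define an affine map of $\R^3=\R^2\times\R$ by
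\[
F_i(v,t):=\bigl(a_i+sv,\ \ srt-s\ip{a_i}v-\tfrac12|a_i|^2\bigr).
\]
Its linear part has norm at most $2s$, and it maps the unit ball into itself. Hence
\[
L\mapsto\conv\Bigl(\bigcup_iF_i(L)\Bigr)
\]
is a contraction on the complete metric space of nonempty compact convex subsets of the unit ball. Let $K$ be its fixed point (this is Hutchinson's construction~\cite{Hut}).

\begin{prop}\label{prop:K}
We have $\gamma:=\Phi_0(K)>0$, and $\Phi_j(K)=18^j\gamma$ for all $j\ge0$.
\end{prop}

\begin{proof}
Write $f=f_K$. This function is $1$-Lipschitz, because $K$ lies in the unit ball. The fixed point equation says that $f=\max_ig_i$, where
\[
g_i(x):=f_{F_i(K)}(x)=\ip{a_i}x-\tfrac12|a_i|^2+sr\,f\Bigl(\frac{x-a_i}r\Bigr).
\]

We claim that $f=g_i$ on $T_i$. Let $x\in T_i$, let $k\ne i$, and put $\rho:=|a_i-a_k|\ge\sigma$. Since $|x-a_i|\le r$ and $r+s\le\sigma/2$,
\begin{align*}
g_i(x)-g_k(x)&\ge\tfrac12|x-a_k|^2-\tfrac12|x-a_i|^2-s\rho\\
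&\ge\tfrac12(\rho-r)^2-\tfrac12r^2-s\rho\\
&=\rho\bigl(\tfrac12\rho-r-s\bigr)\ge0.
\end{align*}
This proves the claim.

Since $T_{i\omega}=a_i+rT_\omega\subseteq T_i$, we obtain $D_{T_{i\omega}}(f)=sr\,D_{T_\omega}(f)$. Summing over $i$ and $\omega$ gives
\[
\Phi_{j+1}(K)=Ns\,\Phi_j(K)=18\,\Phi_j(K).
\]

Finally, suppose that $\Phi_0(K)=0$. By Lemma~\ref{lem:flat}, $f$ is affine on $T$, say with gradient $b$. On $T_i$, the function $f-\ip{a_i}{\cdot}$ is $s$-Lipschitz. So $|b-a_i|\le s$ for every $i$, which contradicts $|a_1-a_2|\ge4s$.
\end{proof}

\section{Depth in dimension three}\label{sec:three}

\subsection{The lower bound}

We compare the two growth rates. Let $\alpha:=1/\log_2(N/r)$.

\begin{lemma}\label{lem:compare}
Let $Q\in\cP_{3,d}$, let $B\subset\R^3$ be compact and convex, and let $0<\eta\le\gamma/12$. If $|f_Q-f_{K+B}|\le\eta$ on $T$, then
\[
A^d\,W(Q)\ge\frac\gamma4\Bigl(\frac\gamma{12\eta}\Bigr)^\alpha.
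\]
\end{lemma}

\begin{proof}
Let $j\ge0$ be the largest integer with $12\eta(N/r)^j\le\gamma$. By maximality,
\[
2^{j+1}=(N/r)^{\alpha(j+1)}>\bigl(\gamma/(12\eta)\bigr)^\alpha.
\]
Each of the $N^j$ second differences of $f_Q$ is within $6\eta$ of the corresponding one of $f_{K+B}$. Since $\Phi_j(B)\ge0$, Proposition~\ref{prop:K} gives
\[
\Phi_j(Q)\ge\Phi_j(K+B)-6\eta(N/r)^j\ge18^j\gamma-\tfrac12\gamma\ge\tfrac12\,18^j\gamma.
\]
By Proposition~\ref{prop:depth}, $A^d\,W(Q)\ge2^{j-1}\gamma$.
\end{proof}

\begin{restate}{thm:robust}
There are a convex body $K$ in the unit ball of $\R^3$ and constants $c,\alpha>0$ and $A>1$ with the following property. If $Q\in\cP_{3,d}$, $B\subset\R^3$ is compact and convex, and $d_H(Q,K+B)\le\eps$ for some $0<\eps\le c$, then
\[
\diam(Q)\ge c\,\eps^{-\alpha}A^{-d}.
\]
\end{restate}

\begin{proof}
For $x\in T$, the vector $(x,1)$ has norm less than $2$. So for $\eps\le\gamma/24$, Lemma~\ref{lem:compare} applies with $\eta=2\eps$. Together with $W(Q)\le6\diam(Q)$, it gives
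\[
\diam(Q)\ge\bigl(\gamma/24\bigr)^{1+\alpha}\eps^{-\alpha}A^{-d}.
\]
It remains to note that $K$ has nonempty interior. Otherwise it would be a limit of polygons. These have depth at most two~\cite{Val}, and the inequality with $B=\{0\}$ would fail as $\eps\to0$.
\end{proof}

\begin{restate}{thm:three}
There is $c>0$ such that for every $m\ge2$, some polytope in $\R^3$ with at most $m$ vertices has depth at least $c\log_2m$.
\end{restate}

\begin{proof}
A segment has depth one, so it suffices to treat large $m$. Put $\eps:=3m^{-1/3}$, and let $P_m$ be the convex hull of a maximal $\eps$-separated subset of $K$. By comparing volumes, $P_m$ has at most $(3/\eps)^3=m$ vertices. Also $d_H(P_m,K)\le\eps$ and $\diam(P_m)\le2$. If $P_m\in\cP_{3,d}$, then Theorem~\ref{thm:robust} with $B=\{0\}$ gives $A^d=\Omega(m^{\alpha/3})$.
\end{proof}

\subsection{Inapproximability}

Let $\overline{\cP}_{3,d}$ be the closure of $\cP_{3,d}$ in the Hausdorff metric.

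\begin{corollary}\label{cor:three}
The following hold, with absolute implied constants.
\begin{enumerate}
\item As $\eps\to0$, the least depth of a polytope $Q$ with $d_H(Q,K)\le\eps$ is $\Theta(\log(1/\eps))$.
\item For large $m$, if $P_m+B=Q$ with $Q\in\cP_{3,d}$, then $\diam(Q)=\Omega(m^{\alpha/3}A^{-d})$, although $\diam(P_m)\le2$.
\item For every $d\ge0$, some polytope in $\cP_{3,d+1}$ is not in $\overline{\cP}_{3,d}$.
\item A typical convex body in $\R^3$, in the sense of Baire category, belongs to none of the classes $\overline{\cP}_{3,d}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The lower bound in (1) is Theorem~\ref{thm:robust} with $B=\{0\}$, and the polytopes $P_m$ give the upper bound. For (2), apply the theorem with $\eps=3m^{-1/3}$.

Letting $\eps\to0$ in the theorem shows that $K+B\notin\overline{\cP}_{3,d}$ for every $B$ and $d$. If (3) failed for some $d$, then by continuity of hulls, $\overline{\cP}_{3,d}$ would be closed under $(L,L')\mapsto\conv(L\cup L')$. It would then contain all polytopes, and hence $K$.

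By scaling, $B+tK\notin\overline{\cP}_{3,d}$ for every $B$ and every $t>0$. So each closed set $\overline{\cP}_{3,d}$ is nowhere dense, which proves (4).
\end{proof}

\begin{remark*}
The proof uses the support functions only over the triangle $2T$. The functions $f_Q$ with $Q\in\cP_{3,d}$ are exactly those computed by input convex networks with two inputs, biases, max-of-two gates and $d$ hidden layers. If $|f_Q-f_K|\le\eta\le1$ on $2T$, then $W(Q)\le18$. So Lemma~\ref{lem:compare} shows that such a network, however wide, has uniform error $2^{-O(d)}$ at best on the $1$-Lipschitz convex function $f_K$ over $2T$.
\end{remark*}

\section{Depth and colorings}\label{sec:color}

Throughout this section, $P\subset\R^n$ is a polytope and $V$ is a set of $m\ge1$ of its vertices. Edges and neighbors refer to the graph of $P$.

\subsection{Rigid sets}

\begin{defn}
A set $R\subseteq V$ is \emph{rigid} if every map $q:R\to\R^n$ such that $q(x)-q(y)$ is a multiple of $x-y$ for all adjacent $x,y\in R$ has the form $q(x)=\lambda x+b$, with $\lambda\in\R$ and $b\in\R^n$.
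\end{defn}

Single vertices are rigid. This notion, and arguments like the one in the next lemma, come from the study of indecomposable polytopes~\cite{She,Kal,PY}.

\begin{lemma}\label{lem:rigid}
\leavevmode
\begin{enumerate}
\item If $R$ is rigid and $z\in V$ has two neighbors in $R$, then $R\cup\{z\}$ is rigid.
\item If $x\ne y$ are in $V$ and $Z\subseteq V$ is a set of at least three common neighbors of $x$ and $y$, then $\{x,y\}\cup Z$ is rigid.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), subtract a map $x\mapsto\lambda x+b$ from $q$ so that $q=0$ on $R$. If $x,y\in R$ are the two neighbors, then $q(z)$ is a multiple of both $z-x$ and $z-y$. Three vertices of a polytope are never collinear, so $q(z)=0$.

For (2), note that an edge of $P$ lying in a plane is an edge of the section of $P$ by that plane. So a plane through $x$ contains at most two neighbors of $x$. Hence there are $z,z'\in Z$ such that $x,z,y,z'$ are affinely independent. Up to scaling, the only linear relation among the four edge vectors of the cycle $x,z,y,z'$ is that their sum is zero. Thus $q$ multiplies all four by the same number, and $\{x,z,y,z'\}$ is rigid. Now add the other points of $Z$ using (1).
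\end{proof}

\begin{lemma}\label{lem:partition}
Every $S\subseteq V$ can be partitioned into rigid sets so that at most $2m^{2/3}|S|$ edges join different parts.
\end{lemma}

\begin{proof}
Put $k:=2m^{2/3}$. By induction on $|S|$, it suffices to find in each nonempty $S$ a nonempty rigid set $R\subseteq S$ with at most $k|R|$ edges between $R$ and $S\setminus R$.

If some $x\in S$ has at most $k$ neighbors in $S$, take $R=\{x\}$. Otherwise, fix $x\in S$. There are more than $k(k-1)\ge2m^{4/3}$ paths $x,z,y$ in $S$ with $y\ne x$. So some $y$ has more than $2m^{1/3}\ge2$ common neighbors with $x$ in $S$. By Lemma~\ref{lem:rigid}(2), $S$ contains a rigid set of size more than $2m^{1/3}$. Let $R$ be a largest rigid subset of $S$. By Lemma~\ref{lem:rigid}(1), each vertex of $S\setminus R$ has at most one neighbor in $R$. So there are at most $m\le k|R|$ edges between $R$ and $S\setminus R$.
\end{proof}

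\subsection{The coloring}

\begin{restate}{thm:color}
Let $V$ be a set of $m$ vertices of a polytope $P$ of depth $d$. Then $V$ can be colored with $2^d$ colors so that at most $2dm^{5/3}$ edges of $P$ join two elements of $V$ of the same color.
\end{restate}

\begin{proof}
For $x\in V$, let $C_x:=\{u:h_P(u)=\ip ux\}$ be the normal cone at $x$. It has nonempty interior, and if $x,y$ are adjacent then $C_x\cap C_y$ spans the hyperplane $(x-y)^\perp$. Say that a polytope $Q$ \emph{follows} $P$ on $S\subseteq V$ if there are $\lambda>0$ and $b\in\R^n$ such that
\[
h_Q(u)=\ip u{\lambda x+b}\qquad\forall x\in S,\ u\in C_x.
\]
Since $P$ follows itself on $V$, the theorem is a special case of the following claim.

\begin{claim}\label{clm:follow}
If some $Q\in\cP_{n,e}$ follows $P$ on $S$, then $S$ has a coloring with $2^e$ colors and at most $2em^{2/3}|S|$ monochromatic edges.
\end{claim}

We prove the claim by induction on $e$. If $e=0$, then $Q$ is a point that equals $\lambda x+b$ for every $x\in S$, so $|S|\le1$. Let $e\ge1$ and write
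\[
Q=\sum_jQ_j,\qquad Q_j=\conv(L_j\cup L_j'),\qquad L_j,L_j'\in\cP_{n,e-1}.
\]
If a sum of convex functions is linear on a convex set, then each term is affine there. So for each $x\in S$ there are unique points $q_j(x)$ with $h_{Q_j}=\ip\cdot{q_j(x)}$ on $C_x$, and they satisfy $\sum_jq_j(x)=\lambda x+b$. For adjacent $x,y\in S$, the vector $q_j(x)-q_j(y)$ is orthogonal to $C_x\cap C_y$, so it is a multiple of $x-y$.

Partition $S$ as in Lemma~\ref{lem:partition}, and consider a part $R$ with $|R|\ge2$. By rigidity, $q_j(x)=\lambda_jx+b_j$ on $R$. Since $\sum_j\lambda_j=\lambda>0$, some $\lambda_j$ is positive. For this $j$, the polytope $Q_j$ follows $P$ on $R$.

Let $x\in R$ and take an interior point of $C_x$. One of $h_{L_j},h_{L_j'}$ equals $h_{Q_j}$ at this point. That function is convex and is at most the linear function $h_{Q_j}$ on $C_x$, so it equals $h_{Q_j}$ on all of $C_x$. Thus $R$ splits into two sets such that $L_j$ follows $P$ on the first and $L_j'$ follows $P$ on the second. By induction, color these two sets with disjoint halves of the palette. This leaves at most $2(e-1)m^{2/3}|R|$ monochromatic edges inside $R$.

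Color all parts in this way, giving single vertices any color. The edges between different parts contribute at most $2m^{2/3}|S|$ more.
\end{proof}

\section{The Birkhoff polytope}\label{sec:birkhoff}

Identify permutations with their matrices. Suppose that $\pi^{-1}\pi'$ consists of one nontrivial cycle and fixed points. Then $\pi$ and $\pi'$ are the only permutation matrices supported on the union of their supports, so they span an edge of $\cB_n$.

\subsection{Dense sets span many edges}

Kane, Lovett and Rao~\cite{KLR} proved that independent sets in the graph of $\cB_n$ have exponentially small density. We need a counting version of their theorem. The proof below is their argument, with the count made explicit.

Let $U$ be the standard $(\nu-1)$-dimensional representation of the symmetric group $S_\nu$. We use the following case of Young's rule (see~\cite[Lecture~4]{FH}). For $1\le k\le(\nu-1)/2$, the permutation representation on ordered $2k$-tuples of distinct points contains, as a direct summand, the sum of the trivial representation and $\binom{2k}k$ copies of $\Lambda^kU$. Indeed, $\Lambda^kU$ is the irreducible representation of shape $(\nu-k,1^k)$, and there are $\binom{2k}k$ semistandard tableaux of this shape with content $(\nu-2k,1^{2k})$.

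\begin{lemma}\label{lem:KLR}
Let $n$ be odd, and let $X\subseteq S_n$ be a set of $\delta\,n!$ permutations of the same sign, where $8\log_2(1/\delta)\le n-3$. Then for some $\nu\ge n-8\log_2(1/\delta)$, there are at least $(\delta\,\nu!)^2/n$ ordered pairs $\pi,\pi'\in X$ such that $\pi^{-1}\pi'$ is a $\nu$-cycle.
\end{lemma}

\begin{proof}
For a partial injection $\varphi$ defined on $2p$ points, let $X_\varphi$ be the set of its extensions in $X$, and let $\delta_\varphi:=|X_\varphi|/(n-2p)!$. Choose $p$ and $\varphi$ to maximize $(4/5)^p\delta_\varphi$. Comparison with $p=0$ gives
\[
1\ge\delta_\varphi\ge(5/4)^p\delta.
\]
So $p\le4\log_2(1/\delta)$. The number $\nu:=n-2p$ is odd and at least $3$, and $|X_\varphi|\ge\delta\,\nu!$.

After multiplying on the left by a fixed permutation, we may regard $X_\varphi$ as a subset of $S_\nu$ whose elements have the same sign. Let $\pi,\pi'$ be independent and uniform in $X_\varphi$, and put $\tau:=\pi^{-1}\pi'$. It suffices to show that $\tau$ is a $\nu$-cycle with probability at least $1/\nu$.

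Let $1\le k\le(\nu-1)/2$. By the choice of $\varphi$, any two $2k$-tuples $I,J$ of distinct points satisfy
\[
\Pr[\pi(I)=J]\le(5/4)^k\,\frac{(\nu-2k)!}{\nu!}.
\]
So the expected number of such tuples fixed by $\tau$ is
\[
\sum_I\sum_J\Pr[\pi(I)=J]^2\le(5/4)^k.
\]
For every orthogonal representation $\psi$, we have $\E\tr\psi(\tau)=\|\E\,\psi(\pi)\|_{\rm HS}^2\ge0$. Write $\chi_l\ge0$ for this expectation when $\psi=\Lambda^lU$, where $0\le l\le\nu-1$. Young's rule gives $1+\binom{2k}k\chi_k\le(5/4)^k$. Since $\binom{2k}k\ge2^k$,
\[
\sum_{\substack{k\text{ odd}\\k\le(\nu-1)/2}}\chi_k\le\sum_{k\text{ odd}}\bigl((5/8)^k-(1/2)^k\bigr)=\frac{14}{39}<\frac12.
\]

The determinant of $\mathrm{Id}-\tau$ on $U$ equals $\nu$ if $\tau$ is a $\nu$-cycle. Otherwise it is zero, because $\tau$ then fixes a nonzero vector of $U$. Expanding the determinant,
\[
\nu\Pr[\tau\text{ is a $\nu$-cycle}]=\sum_{l=0}^{\nu-1}(-1)^l\chi_l.
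\]
The permutation $\tau$ is even, so it acts on $U$ as an orthogonal map of determinant one. Hence $\chi_{\nu-1-l}=\chi_l$, and in particular $\chi_{\nu-1}=\chi_0=1$. As $\nu-1$ is even, the alternating sum is at least $2-2\cdot\frac12=1$.
\end{proof}

\subsection{Depth complexity}

\begin{restate}{thm:birkhoff}
For all sufficiently large $n$, the depth of $\cB_n$ is between $n/100$ and $3n$.
\end{restate}

\begin{proof}
We prove the upper bound for all $n$ by induction. It holds for the point $\cB_1$ and the segment $\cB_2$. For $n\ge3$, group the permutations by the image of $\{1,\dots,\lfloor n/2\rfloor\}$. There are at most $2^n$ groups. The convex hull of each group is a Minkowski sum of copies of $\cB_{\lfloor n/2\rfloor}$ and $\cB_{\lceil n/2\rceil}$. So the depth of $\cB_n$ is at most $n+3\lceil n/2\rceil\le3n$.

For the lower bound, suppose that $\cB_n$ has depth $d\le n/100$. Let $n'\in\{n-1,n\}$ be odd, and let $V=S_{n'}\subseteq S_n$, so that $m=n'!$. Color $V$ as in Theorem~\ref{thm:color}. Some set $X\subseteq V$ of density $\delta\ge2^{-d-1}$ has a single color and a single sign. For large $n$,
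\[
8\log_2(1/\delta)\le8(d+1)\le n'/10.
\]
So Lemma~\ref{lem:KLR} applies and gives $\nu\ge9n'/10$. The number of monochromatic edges is therefore at least
\[
\frac{4^{-d-1}(\nu!)^2}{2n}\ge m^{9/5-o(1)}.
\]
For large $n$ this exceeds $2dm^{5/3}$, a contradiction.
\end{proof}

\begin{remark*}
The constants in Theorems~\ref{thm:three} and~\ref{thm:birkhoff} were not optimized, and we do not know the correct leading constant in either case. Unlike the three-dimensional bound, Theorem~\ref{thm:birkhoff} is proved here only for exact representation.
\end{remark*}

\end{document}
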